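\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\perf}{\operatorname{\mathbf{perf}}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\bL}{\bar\Lambda}
\title{Realising algebras of global dimension $d$ as Fukaya-Seidel categories in dimension linear in $d$}
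\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent ABSTRACT. We prove that the dimension needed to realise an algebra as a Fukaya-Seidel category is bounded in terms of its global dimension alone. If a split finite-dimensional $\Q$-algebra has global dimension $d$ and its perfect derived category has a full exceptional collection, then that category comes from a Lefschetz fibration on $\C^{4d+16}$. All Auslander algebras over an algebraically closed field of characteristic zero are realised on $\C^{16}$. We determine which triangular algebras are directed Fukaya categories, in characteristic zero and in odd characteristic $p>d/2$. Our vanishing cycles come from Brieskorn-Pham singularities, and for these we show that linear growth in $d$ and a restriction on $p$ are both unavoidable.

\tableofcontents

\section{Introduction}
\subsection{Main results}
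A Lefschetz fibration $f$ with a distinguished basis of vanishing cycles determines a directed $A_\infty$-category, whose twisted complexes form the Fukaya-Seidel category $\mathcal F(f)$ \cite{Se1}. Di Dedda obtained in this way the Auslander algebras of type $\mathbb A$ from fibrations on $\C^2$ \cite{DD1}, and their $d$-dimensional analogues from fibrations on $\C^d$ \cite{DD2}. The same algebras describe partially wrapped Fukaya categories \cite{DJL}. They have arbitrarily many vertices, yet the dimension of the total space stays fixed. A geometric counterpart for algebras beyond type $\mathbb A$ is anticipated in \cite{DD2}. We construct one in general, in a dimension that depends only on the global dimension.

For objects $E_1,\dots,E_r$ of a DG-category, let $\Dir(E_1,\dots,E_r)$ be the directed category which retains the complexes $\hom(E_i,E_j)$ for $i<j$ and the identity morphisms. We say that a directed category is \emph{realised in $N$ variables} if, for some $m$, it is the directed Fukaya category of a Morsification of
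\[x_1^m+\dots+x_N^m\]
restricted to the preimage of a disk. We will see that, for $N\geq3$, it is then also the directed Fukaya category of a Lefschetz fibration on $\C^{N+1}$ (Proposition \ref{prop:geom}).

\begin{theorem}[Theorem \ref{thm:general}]\label{thm1}
Let $\Lambda$ be a split basic finite-dimensional $\Q$-algebra of global dimension at most $d$, where $d\geq1$, and let $E_1,\dots,E_r$ be arbitrary objects of $\perf(\Lambda)$. Over any field of characteristic zero, $\Dir(E_1,\dots,E_r)$ is realised in $4d+15$ variables. If the $E_i$ are modules, $4d+7$ variables suffice.

In particular, if $\perf(\Lambda)$ has a full exceptional collection, it is the Fukaya-Seidel category of a Lefschetz fibration on $\C^{4d+16}$.
\end{theorem}

The bound does not involve the dimension of $\Lambda$, its Loewy length, the number of objects or their degrees. The quiver of $\Lambda$ may have oriented cycles.

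\begin{corollary}\label{cor:auslander}
Let $\Gamma$ be any Auslander algebra over an algebraically closed field of characteristic zero. Then $\perf(\Gamma)$ is the Fukaya-Seidel category of a Lefschetz fibration on $\C^{16}$.
\end{corollary}

For algebras without oriented cycles we obtain a characterisation, which extends to positive characteristic.

\begin{theorem}[Section \ref{sec:proofs}]\label{thm2}
Let $A$ be a triangular algebra of global dimension at most $d$, where $d\geq1$, over a field of characteristic $p\neq2$. Assume $p=0$ or $d<2p$. The following are equivalent.
\begin{enumerate}[i.]
\item $A$ is the directed Fukaya category of some exact Lefschetz fibration.
\item $A$ is obtained by extension of scalars from a triangular algebra over $\Q$ (if $p=0$), or from one that is free over $\Z_{(p)}$ (if $p>0$).
\item $A$ is realised in $4d+2$ variables.
\item $A$ is the directed Fukaya category of a Lefschetz fibration on $\C^{4d+3}$.
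\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:mirror}
Let $X$ be a smooth projective variety over $\Q$ of dimension $n\geq1$ with a full strong exceptional collection of sheaves. Then $D^b(X)\simeq\mathcal F(f)$ for a Lefschetz fibration $f$ on $\C^{8n+3}$.
\end{corollary}

Our last result measures how far these statements are from optimal. For a directed category $\cA$ over $\Q$, let $v(\cA)$ be the least number of variables in which it is realised. Let $g(\cA)$ be the least $d\geq1$ such that $\perf(\cA)$ embeds fully faithfully in $\perf(\Lambda)$ for some $\Lambda$ as in Theorem \ref{thm1}.

\begin{theorem}[Section \ref{sec:lower}]\label{thm3}
\begin{enumerate}[i.]
\item Both numbers are finite, and $g(\cA)\leq v(\cA)\leq4g(\cA)+15$. The Beilinson algebra of $\mathbb P^d$, of global dimension $d$, has $v\geq d$.
\item In odd characteristic $p$, the first assertion of Theorem \ref{thm1} holds for algebras and objects defined over $\Z_{(p)}$ when $d\leq2p-4$. It fails for $d=2p+2$, whatever the number of variables.
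\end{enumerate}
\end{theorem}

The published realisation results known to us concern particular families. Besides those above, there are Brieskorn-Pham singularities \cite{FU} and the quiver algebras of \cite{Sm}; Lekili studies the related question for endomorphism algebras of curves on surfaces \cite{Le}. On the algebro-geometric side, Orlov embeds every exceptional collection in the derived category of a smooth projective variety \cite{Or}, and there are obstructions when the variety is required to be a surface \cite{BR}.

Our proof has two halves. First we replace an algebra of global dimension $d$ by a directed category whose objects lie on only $d+1$ levels. This uses Wall's device of cutting a resolution at a projective syzygy \cite{Wa}, and a version of Efimov's passage from semi-free algebras to exceptional collections \cite{Ef}. Then we model the morphism complexes by chains on simplicial complexes of bounded dimension, and assemble these into a poset of bounded height. Encoding complexes by spaces in order to build Lagrangian disks is an idea used, for a different purpose, in \cite{LS}. The example for Theorem \ref{thm3}.ii is inspired by Carlsson's counterexample to Steenrod's conjecture \cite{Ca}.

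\subsection{Background}
\subsubsection{Algebras and directed categories}
Throughout, $\kk$ is a field of characteristic $p\neq2$. We put $R=\Z_{(p)}$ if $p>0$ and $R=\Q$ if $p=0$. Conditions of the form $a<2p$ are to be ignored when $p=0$. Complexes are graded homologically. A complex has \emph{amplitude in $[a,b]$} if it is quasi-isomorphic to a complex of finitely generated free $R$-modules in these degrees; for $a>b$ this means that it is acyclic.

A \emph{directed category} $\cB$ is a DG-category with a finite ordered set of objects, whose morphism complexes are finitely generated and free, with $\cB(x,x)=R$ and $\cB(x,y)=0$ for $x>y$. We consider these up to quasi-isomorphism, so directed $A_\infty$-categories are included. The same definition applies over $\kk$.

Modules are contravariant. The representable modules $P_x=\cB(-,x)$ form a full exceptional collection in $\perf(\cB)$, and $\hom(P_x,M)=M(x)$. A module is perfect exactly when all its values are. For perfect modules $E_i$, the \emph{extension} $\cB[E_1,\dots,E_r]$ has additional, pairwise orthogonal, last objects $z_i$, with morphism complexes $E_i(x)$ from $x$ to $z_i$.

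A finite poset $Q$ gives a directed category $RQ$, with $RQ(q,q')=R$ for $q\leq q'$ and zero otherwise. We write $A_m$ for the chain with $m$ elements and $A_m^N$ for its $N$-th cartesian power.

An \emph{algebra} is an $R$-algebra $\Lambda=S\oplus\bL$, free of finite rank, where $S$ is a product of copies of $R$ and $\bL$ is a nilpotent ideal. Over a field, these are the split basic algebras. Its global dimension is by definition that of $\Lambda\otimes\kk$. We view $\Lambda$ as a category whose objects are the primitive idempotents of $S$, and call it \emph{triangular} if this category is directed.

\subsubsection{Fukaya-Seidel categories}
Our Lefschetz fibrations are exact and $\Z$-graded, and vanishing cycles carry trivial local systems. We write $(M;V_1,\dots,V_\mu)$ for the fibration with Weinstein fibre $M$ and vanishing cycles $V_j$. A fibration \emph{on $\C^N$} is one whose total space is Weinstein deformation equivalent to the standard ball. We use the following results.

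\begin{enumerate}[(F1)]
\item Any two distinguished bases of vanishing paths are related by Hurwitz moves. Such a move changes the exceptional collection of thimbles by a mutation, and regrading changes it by shifts \cite[Sections 16--18]{Se1}.
\item A Morsification of $x_1^{m+1}+\dots+x_N^{m+1}$ has a distinguished basis with directed category $\mathcal Z^{\otimes N}$, where $\mathcal Z$ is the category of a full exceptional collection in $\perf(\kk A_m)$. This is \cite[Theorem 1.1]{FU} over $\C$. For arbitrary $\kk$ see \cite[Proposition 1.1 and the discussion after Theorem 1.2]{DD2}.
\item The suspension $f+y^2$ has the same directed Fukaya category as $f$. Its fibre is the double cover of the total space of $f$ branched along a fibre, and its vanishing cycles are the doubles of the thimbles \cite{Se2}.
\item Attach a handle to $M$ along the Legendrian boundary of a Lagrangian disk $D$, and put the union of $D$ with the core at the front of the list of vanishing cycles. This \emph{stabilisation} preserves the total space up to deformation \cite[Section 1.2]{GP}.
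\end{enumerate}

\subsection{Further directions}
The disk in the definition of realisation cannot be dropped. The monodromy of a Brieskorn-Pham singularity has finite order on homology, whereas the Coxeter transformation of the quiver with three parallel arrows does not.

We do not know whether the slope $4$ can be lowered to $1$, the value attained in type $\mathbb A$. Nor do we know whether global dimension can be replaced by the length of a resolution of the diagonal, which would remove the hypothesis of strongness from Corollary \ref{cor:mirror}. Theorem \ref{thm3} concerns Brieskorn-Pham singularities only. Extending its second part to other fibrations would require a spectral lift of their Fukaya-Seidel categories.

\subsection{Structure of the paper}
Section \ref{sec:minors} sets up a calculus of mutations and subcollections. Section \ref{sec:posets} passes from directed categories to products of chains, and Section \ref{sec:algebras} from algebras to directed categories. In Section \ref{sec:geometry} we construct the fibrations and prove the results above.

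\section{Minors of directed categories}\label{sec:minors}
Recall that a mutation replaces two consecutive members $(E,F)$ of an exceptional collection by $(\Cone(\hom(E,F)\otimes E\to F),E)$, or performs the inverse operation. It transposes orthogonal objects. Hence any two orderings which make a given set of objects exceptional are related by mutations, and we will reorder freely.

\begin{definition}
A collection in $\perf(\cB)$ is \emph{distinguished} if it is obtained from $(P_x)$ by mutations and shifts. We call $\cA$ a \emph{minor} of $\cB$, and write $\cA\preceq\cB$, if $\cA$ is the endomorphism category of part of a distinguished collection.
\end{definition}

This relation is preserved by extension of scalars from $R$ to $\kk$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[i.]
\item The relation $\preceq$ is transitive.
\item Let $(E_i)$ be distinguished and let $J$ be a set of indices. For $i\notin J$, let $E_i\to\bar E_i$ be the projection to the right orthogonal of $\langle E_j:j\in J\rangle$. Then the $\bar E_i$ are part of a distinguished collection.
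\item For each object $c$ of a directed category $\cC$, choose a distinguished collection $(E^c_i)_i$ in $\perf(\cB)$. Then the objects $E_i^c\boxtimes P_c$ form a distinguished collection in $\perf(\cB\otimes\cC)$. In particular, $\cA\preceq\cB$ implies $\cA\otimes\cC\preceq\cB\otimes\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i., a subcollection can be made consecutive without changing its members, by mutating the other objects across it. Its mutations are then mutations of the whole collection.

For ii., take the $i\notin J$ in increasing order and mutate $E_i$ to the left across all $E_j$ with $j\in J$ and $j<i$. The $E_j$ end up last and unchanged. Each other object is right orthogonal to them, and receives a map from the corresponding $E_i$ with cone in $\langle E_j:j\in J\rangle$.

For iii., order the objects of $\cB\otimes\cC$ in blocks according to $c$. The functor $-\boxtimes P_c$ is fully faithful, so we may mutate each block separately.
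\end{proof}

\begin{lemma}\label{lem:collapse}
Let $\pi:\cB\to\cA$ be a DG-functor of directed categories, surjective on objects, whose fibres are consecutive in the order of $\cB$. Suppose that, for the first object $b$ of a fibre and any other object $c$ of it, $\cB(b,c)$ is freely generated by a morphism $t_c$ with $\pi(t_c)=1$. Let $\cD\subset\perf(\cB)$ be generated by the cones of the $t_c$. If the cone of $P_b\to\pi^*P_{\pi b}$ lies in $\cD$ for every first object $b$, then $\cA\preceq\cB$.
\end{lemma}

\begin{proof}
Mutating each $P_c$ across its $P_b$ gives a distinguished collection made of the $P_b$ and the cones of the $t_c$. The module $\pi^*P_{\pi b}$ is right orthogonal to $\cD$, so it is the projection of $P_b$. By Lemma \ref{lem:basic}.ii these modules define a minor. It is $\cA$, because
\[\hom(\pi^*P_{\pi b},\pi^*P_{\pi b'})\simeq\hom(P_b,\pi^*P_{\pi b'})=\cA(\pi b,\pi b').\qedhere\]
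\end{proof}

The next lemma allows us to treat objects which are neither exceptional nor semi-orthogonal, at the cost of one variable. It plays a role similar to the passage in \cite{DD2} from the total space of one fibration to the fibre of the next.

\begin{lemma}\label{lem:objects}
For any $E_1,\dots,E_r\in\perf(\cB)$, we have
\[\Dir(E_1,\dots,E_r)\preceq\cB[E_1,\dots,E_r]\otimes RA_{2r}.\]
\end{lemma}

\begin{proof}
Put $\cC=\cB[E_1,\dots,E_r]$. Extension by zero embeds $\perf(\cB)$ fully faithfully in $\perf(\cC)$. There are triangles $E_i\to P_{z_i}\to S_i$, where $S_i$ is the module $R$ concentrated at $z_i$. This module is the projection of $P_{z_i}$ to the right orthogonal of $\perf(\cB)$, so it belongs to a distinguished collection. By Lemma \ref{lem:basic}.iii, the $2r$ objects
\[P_{z_i}\boxtimes P_{2i-1},\qquad S_i\boxtimes P_{2i}\]
are part of a single distinguished collection. The morphism complex from the first to the second is $R$. Mutating these pairs, we see that their cones $\tilde E_i$ define a minor.

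The map from $A_{2r}$ to a point induces a functor to $\perf(\cC)$ which sends $X\boxtimes P_a$ to $X$. It is a quasi-isomorphism on $\hom(X\boxtimes P_a,Y\boxtimes P_b)$ whenever $a\leq b$. It therefore sends $\tilde E_i$ to $E_i[1]$, and is a quasi-isomorphism on $\hom(\tilde E_i,\tilde E_j)$ for $i<j$.
\end{proof}

\section{The poset associated to a directed category}\label{sec:posets}

\begin{definition}
A directed category $\cB$ has \emph{length at most $\ell$} if there is a function $\lambda$ from its objects to $\{0,\dots,\ell\}$, called the \emph{level}, such that $\cB(x,y)$ has amplitude in $[0,\lambda(y)-\lambda(x)-1]$ for all $x\neq y$.
\end{definition}

\begin{remark}\label{rk:finite}
After shifting its objects, every directed category has finite length. Indeed, if all morphism complexes have amplitude in $[-a,a]$, shift the $i$-th object by $ai$ and give it level $(2a+1)i$.
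\end{remark}

The goal of this section is the following statement, which is the combination of Propositions \ref{prop:poset} and \ref{prop:chains}.

\begin{theorem}\label{thm:length}
If $\cB$ has length at most $\ell<2p$, then $\cB\preceq RA_m^{4\ell+2}$ for some $m$.
\end{theorem}

\subsection{Attaching cells}
Simplicial chains $C(-)$ and homology have coefficients in $R$. To attach an $i$-cell to a simplicial complex, we approximate the attaching map by a simplicial map from a subdivided sphere and add its simplicial mapping cone. Every new simplex then has dimension at most $i$ and contains a new vertex.

\begin{lemma}\label{lem:cells}
Let $1\leq\delta<2p$. Let $(L,*)$ be a finite pointed simplicial complex with $H_i(L,*)=0$ for $i<\delta-1$. Assume that $L=\{*\}$ if $\delta=1$, and that $\dim L\leq2\delta-3$ otherwise. Let $\phi:C(L,*)\to V$ be a chain map, where $V$ has amplitude in $[\delta-1,2\delta-2]$.

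Then $\phi$ extends to a quasi-isomorphism $C(K,*)\to V$, for some finite simplicial complex $K\supset L$ with $\dim K\leq2\delta-2$ and $H_i(K,L)=0$ for $i<\delta-1$.
\end{lemma}

\begin{proof}
If $\delta\geq3$, we first make $L$ simply connected. Attach $2$-cells which kill $\pi_1(L)$, obtaining $L'$. Since $H_1(L)=0$, the map $H_2(L')\to H_2(L',L)$ is onto. Lift a basis of the target. Up to units of $R$ the lifts are spherical, and we attach $3$-cells along them. The result is simply connected and has the same homology as $L$, so $\phi$ extends to it. Its dimension is still at most $2\delta-3$, and we rename it $L$.

We claim that every class in $H_i(L,*)$ with $i\leq2\delta-3$ is spherical up to a unit. For $\delta\leq2$ this is clear. For $\delta\geq3$ put $s=\delta-1$, so that the $R$-localisation of $L$ is $(s-1)$-connected. By Freudenthal's theorem, $\pi_i(L)\otimes R\to\pi_i^{\rm st}(L)\otimes R$ is onto for $i\leq2s-1$. The stable Hurewicz map is bijective if $p=0$. If $p>0$ it is onto for $i<s+2p-2$, since the $p$-local stable stems vanish in degrees strictly between $0$ and $2p-3$. The inequality $\delta<2p$ gives $2s-1<s+2p-2$, which proves the claim. The claim remains true after attaching cells of dimension at least $\delta-1$, since it used only connectivity.

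The cone of $\phi$ is quasi-isomorphic to a finitely generated free complex $F$ in degrees $[\delta-1,2\delta-2]$. Let $e$ be a basis element of lowest degree $i$. Its class is represented by a pair $(c,v)$, where $c\in C_{i-1}(L,*)$ is a cycle and $\phi(c)=dv$. After rescaling $e$, the class of $c$ is spherical. Attach an $i$-cell along it, and extend $\phi$ by sending the cell to $v$. The new cone is quasi-isomorphic to $F/Re$. We conclude by induction on the rank of $F$.
\end{proof}

\subsection{A poset of bounded height}

\begin{proposition}\label{prop:poset}
If $\cB$ has length at most $\ell<2p$, then $\cB\preceq RQ$ for a finite poset $Q$ which has a strictly increasing function $h:Q\to\{0,\dots,2\ell\}$.
\end{proposition}

\begin{proof}
Shift each object $x$ by $\lambda(x)$. From now on, for $x\neq y$,
\begin{equation}\label{eq:amp}
\cB(x,y)\text{ has amplitude in }[\delta,2\delta-1],\qquad\delta=\lambda(y)-\lambda(x).
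\end{equation}
We treat the objects one at a time, by increasing level. Let $I$ be the set of those already treated. We assume that we have a poset $Q=I\sqcup J$ with the following properties.
\begin{itemize}
\item Every element lies below an element of $I$, and there is a strictly increasing function $h:Q\to\Z_{\geq0}$ with $h(x)=2\lambda(x)$ on $I$.
\item Write $M\to\bar M$ for the projection to the right orthogonal of $\langle P_j:j\in J\rangle$, that is, to the modules acyclic on $J$. Then the $\bar P_x$, for $x\in I$, have endomorphism category $\cB|_I$.
\end{itemize}
Once all objects are treated, Lemma \ref{lem:basic}.ii gives the proposition.

The second property identifies $\perf(\cB|_I)$ with the perfect $RQ$-modules acyclic on $J$, and this identification preserves values on $I$. Let $z$ be the next object, and let $Y$ be the $RQ$-module corresponding to $\cB(-,z)$. Let $Q^-$ be the set of elements lying below some $x\in I$ with $\lambda(x)<\lambda(z)$. Then $Y$ is acyclic outside $Q^-$. If $Q^-$ is empty, we add $z$ as an isolated element. Otherwise we proceed in three steps.

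\emph{Step 1: a diagram of simplicial complexes.} For $q\in Q^-$ we construct pointed simplicial complexes $K_q$, with $K_q\supset K_{q'}$ for $q\leq q'$ and
\begin{equation}\label{eq:dim}
\dim K_q\leq2\lambda(z)-2-h(q),
\end{equation}
together with compatible quasi-isomorphisms $C(K_q,*)\to Y(q)[-1]$.

We go through $Q^-$ from the top down. At $q$, put $L_q=\{*\}\cup\bigcup_{q'>q}K_{q'}$. We will obtain $K_q$ by adding to $L_q$ simplices which have not been used before. Thus each simplex other than $*$ is created at a unique $q'$, and belongs to $K_q$ exactly when $q\leq q'$. The maps already constructed therefore combine to a chain map $\phi:C(L_q,*)\to Y(q)[-1]$.

If $q\in J$, let $K_q$ be the cone on $L_q$. Here $h(q)\leq2\lambda(z)-3$, so \eqref{eq:dim} holds. As $Y(q)$ is acyclic, $\phi$ extends to $C(K_q,*)$, and any extension is a quasi-isomorphism.

If $q=x\in I$, put $\delta=\lambda(z)-\lambda(x)$. For $\delta=1$, the element $x$ is maximal in $Q^-$ and $L_x=\{*\}$. For $\delta\geq2$ we have $\dim L_x\leq2\delta-3$. By \eqref{eq:amp}, the complex $Y(x)[-1]$ has amplitude in $[\delta-1,2\delta-2]$. So Lemma \ref{lem:cells} provides $K_x$, once we know that
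\begin{equation}\label{eq:conn}
H_i(L_x,*)=0\quad\text{for }i<\delta-1.
\end{equation}

\emph{Step 2: proof of \eqref{eq:conn}.} The simplices created before reaching $x$ define an $RQ$-module $M$ with $M(x)=C(L_x,*)$. It is an iterated extension of the modules $P_q\otimes C(K_q,L_q)$, for the elements $q$ already visited. It is acyclic at each $j\in J$ with $j>x$.

Let $D$ be the fibre of $M\to\bar M$. The restriction of $D$ to $Q_{\geq x}$ lies in the subcategory generated by the $P_j$ with $j\in J$ and $j>x$, since the other $P_j$ restrict to zero. It is also right orthogonal to this subcategory, so it vanishes. Hence $M(x)\simeq\bar M(x)$.

Since $\bar P_j=0$ for $j\in J$, the complex $\bar M(x)$ is an iterated extension of the complexes $\cB(x,y)\otimes C(K_y,L_y)$, for $y\in I$ already visited. By \eqref{eq:amp} and Lemma \ref{lem:cells}, each of these has homology only in degrees at least
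\[(\lambda(y)-\lambda(x))+(\lambda(z)-\lambda(y)-1)=\delta-1.\]

\emph{Step 3: the new poset.} Let $F$ be the set of nonempty simplices of $\bigcup K_q$, ordered by reverse inclusion. Put $Q'=Q\sqcup F\sqcup\{z\}$. We declare $q<\sigma$ when $q\in Q^-$ and $\sigma\in K_q$, and we place $z$ above $Q^-$ and $F$. This is a partial order, in which $Q$ is a lower set. Put
\[h(\sigma)=2\lambda(z)-1-\dim\sigma,\qquad h(z)=2\lambda(z).\]
By \eqref{eq:dim}, $h$ is still nonnegative and strictly increasing. We replace $I$ by $I\cup\{z\}$ and $J$ by $J\cup F$.

Consider the following complex, with the simplicial differential and with $P_z$ in degree zero:
\[E=\Big(\cdots\to\bigoplus_{\dim\sigma=1}P_\sigma\to\bigoplus_{\dim\sigma=0}P_\sigma\to P_z\Big).\]
Its value at $\tau\in F$ is the augmented chain complex of the simplex $\tau$, which is acyclic. Its value at $q\in Q^-$ is the augmented chain complex of $K_q$, which maps quasi-isomorphically to $C(K_q,*)[1]$. It vanishes on $Q\setminus Q^-$. Thus $E|_Q\simeq Y$, and $E$ is acyclic on $J\cup F$. It follows that $E=\bar P_z$.

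The earlier $\bar P_x$ are simply extended by zero. So the new endomorphism category is the extension of $\cB|_I$ by the module $\cB(-,z)$, which is $\cB|_{I\cup\{z\}}$.
\end{proof}

\subsection{Products of chains}

\begin{proposition}\label{prop:chains}
If $Q$ has $n$ elements and a strictly increasing function $h:Q\to\{0,\dots,s\}$, then $RQ\preceq RA_{n+1}^{2s+2}$.
\end{proposition}

\begin{proof}
Let $\sd Q$ be the set of nonempty chains of $Q$, ordered by inclusion. Number the elements of $Q$ from $1$ to $n$. To a chain $\sigma$ and $0\leq i\leq s$, assign the pair $(\nu,n+1-\nu)$ if $\sigma$ contains an element with $h=i$ and this element has number $\nu$. Otherwise assign $(0,0)$. The nonzero pairs are mutually incomparable, so this embeds $\sd Q$ as a full subposet of $\{0,\dots,n\}^{2s+2}$.

It remains to show that $RQ\preceq R\sd Q$. We apply Lemma \ref{lem:collapse} to $\pi=\max$, ordering chains by their maximum and then by cardinality. The first object over $q$ is $\{q\}$. For a nonempty chain $\tau$ in $Q_{<q}$, let $M_\tau$ be the module equal to $R$ at $\tau$ and $\tau\cup\{q\}$, with the identity map between them, and zero elsewhere.

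The quotient $P_{\tau\cup\{q\}}/P_{\{q\}}$ lies in $\cD$. It is an iterated extension of the $M_\rho$ with $\emptyset\neq\rho\subset\tau$, each occurring once. By induction on $|\tau|$, every $M_\tau$ lies in $\cD$. Finally, $\pi^*P_q/P_{\{q\}}$ is an iterated extension of the $M_\tau$, so it lies in $\cD$ too.
\end{proof}

\section{The directed category associated to an algebra}\label{sec:algebras}
In this section $\Lambda$ is an algebra of global dimension at most $d$, where $d\geq1$.

\subsection{A truncated bar construction}

\begin{proposition}\label{prop:bar}
There are a directed category $\cB$ of length at most $d$ and a DG-functor $\pi:\cB\to\Lambda$ such that $\pi^*:\perf(\Lambda)\to\perf(\cB)$ is fully faithful. If $\Lambda$ is triangular, then $\Lambda\preceq\cB$.
\end{proposition}

\begin{proof}
Tensor products in this proof are over $S$ unless indicated otherwise.

\emph{Step 1: a semi-free model.} Work first over the residue field of $R$. In the bar resolution of $S$, the image $Z$ of $\Lambda\otimes\bL^{\otimes d}\to\Lambda\otimes\bL^{\otimes(d-1)}$ is a $d$-th syzygy, and is therefore projective. Choose an $S$-subbimodule $T\subset\bL^{\otimes d}$ which maps isomorphically to $Z/\bL Z$. Then $\Lambda\otimes T\to Z$ is an isomorphism. Lift $T$ to a direct summand of the $S$-bimodule $\bL^{\otimes d}$ over $R$, and put
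\[C=\bigoplus_{0\leq i<d}\bL^{\otimes i}[i]\ \oplus\ T[d].\]
This is a DG-subcoalgebra of the bar construction. By construction, $\Lambda\otimes C\to S$ is a quasi-isomorphism over the residue field. Nakayama's lemma then shows that $\Lambda\otimes C\otimes\Lambda\to\Lambda$ is a quasi-isomorphism.

Let $\cA$ be the cobar construction of $C$, with its natural functor to $\Lambda$. The standard resolution $\cA\otimes C\otimes\cA$ of the diagonal gives
\[\Lambda\otimes^{\mathbb L}_{\cA}\Lambda\simeq\Lambda\otimes C\otimes\Lambda\simeq\Lambda.\]
Hence restriction from $\Lambda$ to $\cA$ is fully faithful on derived categories.

\emph{Step 2: the category $\cB$.} The category $\cA$ is free on finitely many letters, which form a basis of the positive part of $C$. A letter in $\bL^{\otimes s}$ has degree $s-1$, and we give it \emph{weight} $s\in\{1,\dots,d\}$. The differential has two parts. One lowers the weight by one. The other splits a letter into two lighter ones and preserves the total weight.

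Let $F_w\cA$ be spanned by the words of weight at most $w$. Define $\cB$ to have objects $(x,i)$, with $x$ an object of $\cA$ and $0\leq i\leq d$, and
\[\cB((x,i),(y,j))=F_{j-i}\cA(x,y).\]
A nonempty word of weight $w$ has degree between $0$ and $w-1$. So $\cB$ is directed and has length at most $d$, with $\lambda(x,i)=i$. Let $\rho:\cB\to\cA$ be the forgetful functor. Let $\cD$ be generated by the cones of the morphisms $(x,0)\to(x,i)$ given by the empty word.

\emph{Step 3: full faithfulness.} The module $\rho^*P_y$ is the increasing union of the submodules
\[G_w^y(x,i)=F_{w-i}\cA(x,y),\qquad w\geq0.\]
For $w\leq d$ we have $G_w^y=P_{(y,w)}$. We claim that $\bar G_w^y=G^y_w/G^y_{w-1}$ lies in $\cD$ for all $w\geq1$ and all $y$. This is clear for $w\leq d$.

For $w>d$, the module $\bar G^y_w$ is spanned at $(x,i)$ by the words of weight exactly $w-i$, and these are nonempty. Filter it by the weight $s$ of the letter adjacent to $y$. This is a filtration by submodules, and on its subquotients the differential does not act on that letter. Removing the letter identifies the $s$-th subquotient with a sum of shifts of modules $\bar G^{y'}_{w-s}$. Since $1\leq w-s<w$, the claim follows by induction.

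The left adjoint $\rho_!$ of $\rho^*$ annihilates $\cD$ and commutes with homotopy colimits. Hence $P_y=\rho_!P_{(y,0)}\to\rho_!\rho^*P_y$ is a quasi-isomorphism. So the counit is invertible on generators, and $\rho^*$ is fully faithful. We take $\pi$ to be the composite $\cB\to\cA\to\Lambda$.

\emph{Step 4: the triangular case.} Now $\cA$ is directed. The image of $\perf(\Lambda)\to\perf(\cA)$ contains the modules $R$ concentrated at one object, and these generate. This functor is therefore an equivalence, so $\cA\to\Lambda$ is a quasi-isomorphism. The filtration $G^y_w$ is finite, so the cone of $P_{(y,0)}\to\rho^*P_y$ lies in $\cD$. Order the pairs $(x,i)$ by $x$ and then by $i$. Lemma \ref{lem:collapse} gives $\cA\preceq\cB$.
\end{proof}

\subsection{Complexes of arbitrary amplitude}
If $E_1,\dots,E_r$ are $\Lambda$-modules which are free of finite rank over $R$, then $\cB[\pi^*E_1,\dots,\pi^*E_r]$ has length at most $d+1$. A complex may occupy many degrees, so we cut it into short overlapping pieces.

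\begin{proposition}\label{prop:zigzag}
For any $E_1,\dots,E_r\in\perf(\Lambda)$, the category $\cB[\pi^*E_1,\dots,\pi^*E_r]$ is a minor of a directed category of length at most $d+3$.
\end{proposition}

\begin{proof}
We describe the construction for one object $E$. For several objects we use disjoint copies of it, with no morphisms between them.

Represent $E$ by a complex of finitely generated projectives in degrees $a,\dots,b$. Let $U_j\subset E$ be the cycles of degree $j$. Let $W_j\subset E$ be the subcomplex made of $U_j$ and the whole term of degree $j+1$. Then $U_j=W_{j-1}\cap W_j$, and there is an exact sequence
\begin{equation}\label{eq:MV}
0\to\bigoplus_{a<j\leq b}U_j\to\bigoplus_{a\leq j\leq b}W_j\to E\to0.
\end{equation}
Form $\cC$ by adding to $\cB$ the zigzag poset
\[w_a>u_{a+1}<w_{a+1}>\dots>u_b<w_b,\]
with $\cC(-,u_j)|_{\cB}=\pi^*U_j$ and $\cC(-,w_j)|_{\cB}=\pi^*W_j$. The relations of the poset act by the inclusions.

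Shift $u_j$ and $w_j$ by $-j$. The new modules over $\cB$ then lie in degree $0$ for $u_j$, and in degrees $0,1$ for $w_j$. The arrows of the zigzag have degree $0$ or $1$. Giving the $u_j$ level $d+1$ and the $w_j$ level $d+3$, we see that the shifted category has length at most $d+3$.

Return to the unshifted objects. Put $G_a=P_{w_a}$ and
\[G_j=\Cone(P_{u_j}\to G_{j-1}\oplus P_{w_j}).\]
Suppose that $G_{j-1}$, the $P_x$ for $x\in\cB$, and the $P_{u_i},P_{w_i}$ for $i\geq j$ are part of a distinguished collection; this holds for $j=a+1$. The objects $G_{j-1}$ and $P_{w_j}$ are orthogonal, and the morphism complex from $P_{u_j}$ to each of them is $R$. Placing the later $u$'s before and the later $w$'s after, we make these three objects consecutive. Then $G_j$ is, up to shift, the mutation of $P_{u_j}$ across the other two.

By induction, $G_b$ and the $P_x$ are part of a distinguished collection. By \eqref{eq:MV}, $G_b|_{\cB}\simeq\pi^*E$. The resulting minor is $\cB[\pi^*E]$.
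\end{proof}

\section{The Lefschetz fibrations}\label{sec:geometry}
\subsection{Minors and vanishing cycles}

\begin{proposition}\label{prop:geom}
A directed category $\cA$ over $\kk$ is realised in $N$ variables if and only if $\cA\preceq\kk A_m^N$ for some $m$. If so, and $N\geq3$, then $\cA$ is the directed Fukaya category of a Lefschetz fibration on $\C^{N+1}$.
\end{proposition}

\begin{proof}
All full exceptional collections in $\perf(\kk A_m)$ are related by mutations and shifts \cite{CB,Ri}. By (F2) and Lemma \ref{lem:basic}.iii, applied to each factor in turn, a Morsification $f$ of $\sum x_i^{m+1}$ has a distinguished basis with directed category $\kk A_m^N$. By (F1), the minors of $\kk A_m^N$ are therefore the directed categories of the subfamilies $(V_i)_{i\in I}$ of distinguished bases $(V_1,\dots,V_\mu)$.

A thin neighbourhood of the vanishing paths indexed by $I$ is a disk, over which $f$ has exactly the vanishing cycles $(V_i)_{i\in I}$. Conversely, a distinguished basis of paths in a disk extends to one for $f$. This proves the first statement.

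Let $M$ be the fibre of $f$. The total space $B$ of $(M;V_1,\dots,V_\mu)$ is a standard ball in $\C^N$, up to deformation. Let $M^\sigma$ be the fibre of $f+y^2$, with vanishing cycles $V_j^\sigma$. By (F3), the family $(V_i^\sigma)_{i\in I}$ has directed category $\cA$.

The coordinate $y$ presents $M^\sigma$ as the total space of
\[(M;V_1,\dots,V_\mu,V_1,\dots,V_\mu),\]
and $V_j^\sigma$ is the matching sphere joining the two critical points labelled $j$. The first $\mu$ critical points make up a copy of $B$. So $M^\sigma$ is obtained from $B$ by attaching $\mu$ critical handles along the disjoint Legendrian boundaries of thimbles $D_j\subset B$. The sphere $V_j^\sigma$ is the union of $D_j$ and the core of the $j$-th handle.

Let $M'\subset M^\sigma$ be the Weinstein subdomain consisting of $B$ and the handles indexed by $I$. By the maximum principle \cite[Lemma 7.5]{Se1}, the spheres $(V_i^\sigma)_{i\in I}$ have the same directed category in $M'$ as in $M^\sigma$. The fibration $(M';(V_i^\sigma)_{i\in I})$ arises from the trivial fibration with fibre $B$ by stabilising along the disks $D_i$, in decreasing order of $i\in I$. By (F4), its total space is $B\times D^2$ up to deformation, which is a standard ball in $\C^{N+1}$.
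\end{proof}

\subsection{Proofs of the realisation results}\label{sec:proofs}

\begin{theorem}\label{thm:general}
Let $\Lambda$ be an algebra over $R$ of global dimension at most $d$, where $d\geq1$, and let $E_1,\dots,E_r\in\perf(\Lambda)$. If $d+3<2p$, then $\Dir(E_1,\dots,E_r)\otimes\kk$ is realised in $4d+15$ variables. If the $E_i$ are $R$-free modules and $d+1<2p$, it is realised in $4d+7$ variables.
\end{theorem}

\begin{proof}
Put $\ell=d+3$ in the first case and $\ell=d+1$ in the second. By Proposition \ref{prop:bar}, we may replace each $E_i$ by $\pi^*E_i$. By Proposition \ref{prop:zigzag} and the observation preceding it, $\cB[\pi^*E_1,\dots,\pi^*E_r]$ is a minor of a category $\cC$ of length at most $\ell$. Lemmas \ref{lem:basic} and \ref{lem:objects} and Theorem \ref{thm:length} give
\[\Dir(E_1,\dots,E_r)\preceq\cC\otimes RA_{2r}\preceq RA_m^{4\ell+2}\otimes RA_{2r}\preceq RA_{m'}^{4\ell+3},\]
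where $m'=\max(m,2r)$. Extend scalars to $\kk$ and apply Proposition \ref{prop:geom}.
\end{proof}

Theorem \ref{thm1} is the case $p=0$. Its last assertion follows from Proposition \ref{prop:geom}, since for a full exceptional collection the twisted complexes over $\Dir(E_1,\dots,E_r)$ recover $\perf(\Lambda)$.

\begin{proof}[Proof of Corollary \ref{cor:auslander}]
We may assume that $\Gamma$ is basic. Representation-finite algebras over an algebraically closed field of characteristic different from $2$ are standard \cite{BGRS}. This means that $\Gamma$ is the mesh algebra of an Auslander-Reiten quiver, so it comes from an algebra $\Lambda$ over $\Q$. The global dimension of $\Lambda$ is at most $2$, so $\Lambda$ is quasi-hereditary \cite{DR}. Its standard modules form a full exceptional collection. By Theorem \ref{thm1} this collection is realised in $15$ variables, and hence on $\C^{16}$.
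\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume i. The structure constants of a directed Fukaya category are integers, so $A\simeq\cA\otimes\kk$ for a directed $A_\infty$-category $\cA$ over $R$. As $\cA\otimes\kk$ has homology only in degree zero, the homology of $\cA$ is free, lies in degree zero, and commutes with extension of scalars. Thus $A\cong H_0(\cA)\otimes\kk$, which is ii.

Proposition \ref{prop:bar}, Theorem \ref{thm:length} and Proposition \ref{prop:geom} show that ii.\ implies iii. Proposition \ref{prop:geom} shows that iii.\ implies iv., and iv.\ clearly implies i.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mirror}]
Let $T$ be the sum of the collection and $A$ its endomorphism algebra, which is triangular. The global dimension of $A$ is the largest $i$ with $\Ext^i(A^*,A)\neq0$, where $A^*$ is the linear dual. By Serre duality, this group is $\Ext_X^{i-n}(T\otimes\omega_X,T)$, which vanishes for $i>2n$. Apply Theorem \ref{thm2} with $d=2n$.
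\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm3}.i]
The number $v(\cA)$ is finite by Remark \ref{rk:finite}, Theorem \ref{thm:length} and Proposition \ref{prop:geom}. If $\cA$ is realised in $N$ variables, then $\perf(\cA)$ is an admissible subcategory of $\perf(\Q A_m^N)$, and $\Q A_m^N$ has global dimension at most $N$. Hence $g\leq v$. The upper bound on $v$ is Theorem \ref{thm1}.

The Rouquier dimension of a derived category of modules is at most the global dimension, and does not increase on passing to an admissible subcategory. That of $D^b(\mathbb P^d)$ is at least $d$ \cite{Ro}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}.ii]
The positive statement is Theorem \ref{thm:general}. For the negative one, take $\kk=\Fp$. Let $X$ be a simplicial complex of dimension $2p+1$ homotopy equivalent to $S^3\cup_{\alpha_1}e^{2p+1}$. Its mod $p$ cohomology has basis $1,\zeta,\mathcal P^1\zeta$, in degrees $0,3,2p+1$, where $\mathcal P^1$ is the first Steenrod power.

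Let $Q_0$ be the face poset of $X$, and let $Q$ be obtained by adding a greatest element $\hat1$. The algebra $RQ$ has global dimension at most $2p+2$. A generator of $H^3(X;R)$ is a morphism $\underline R\to\underline R[3]$ of constant modules on $Q_0$. Let $E$ be its fibre, extended by zero to $Q$.

Suppose that the directed category of the $P_q$, for $q\in Q$, followed by $E$ is realised over $\Fp$. It is then a minor of some $\Fp A_m^N$. Perform the same mutations on the representable functors from $(A_m^N)^{\rm op}$ to finite $p$-local spectra. Mutation commutes with $-\otimes H\Fp$. We obtain objects $\tilde P_q$ and $\tilde E$, whose mapping spectra are finite and $p$-local, and reduce to the given morphism complexes.

Mod $p$ homology detects equivalences of such spectra. So the mapping spectrum from $\tilde P_q$ to $\tilde P_{q'}$ is the $p$-local sphere if $q\leq q'$, and zero otherwise. Choose generators $\tilde P_q\to\tilde P_{\hat1}$. In the slice category over $\tilde P_{\hat1}$, the space of maps from $\tilde P_q$ to $\tilde P_{q'}$ is contractible if $q\leq q'$ and empty otherwise. The $\tilde P_q$ therefore form a coherent diagram indexed by $Q$. Mapping it into $\tilde E$ gives a diagram of spectra $\tilde M$ on $Q_0^{\rm op}$ with $\tilde M\otimes H\Fp\simeq E\otimes\Fp$.

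Consequently, the cohomology $\mathcal H^*$ of the homotopy limit of $E\otimes\Fp$ over $Q_0^{\rm op}$ carries an operation $\mathcal P^1$. This operation satisfies the Cartan formula for the action of $H^*(X;\Fp)$. On the other hand, there is a long exact sequence of $H^*(X;\Fp)$-modules
\[H^{i-1}(X;\Fp)\xrightarrow{\ \zeta\ }H^{i+2}(X;\Fp)\to\mathcal H^i\to H^i(X;\Fp).\]
Let $u\in\mathcal H^{-2}$ be the image of $1$. Its annihilator is the ideal generated by $\zeta$, so $\zeta u=0$ and $(\mathcal P^1\zeta)u\neq0$. Moreover $\mathcal H^{2p-4}=0$, because $X$ has no cohomology in positive even degrees. Hence $\mathcal P^1u=0$, and
\[0=\mathcal P^1(\zeta u)=(\mathcal P^1\zeta)u+\zeta\,\mathcal P^1u=(\mathcal P^1\zeta)u,\]
which is a contradiction.
\end{proof}

\end{document}
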